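\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\occ}{\mathit{occ}}

\title{A Simple Linear Space Index for Patterns with Wildcards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bille, G{\o}rtz, Vildh{\o}j and Vind showed that a string of length $n$ over an alphabet of size $\sigma$ can be indexed in $O(n)$ space so that the $\occ$ occurrences of a pattern with $m$ characters and $j$ wildcards are found in time $O(m+\sigma^j\log\log n+\occ)$. We give a short proof of this theorem. Its only ingredient beyond textbook data structures is a sample of suffix ranks for each dyadic block of the suffix array. With these samples, a whole subpattern is matched by a few binary searches and predecessor queries. The proof uses no tree decomposition, no ancestor queries and no suffix links. The two indexes of Bille et al.\ for a bounded number of wildcards follow from the same data structure.
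\end{abstract}

\section{Introduction}
A \emph{wildcard}, written $\ast$, is a pattern symbol that matches any single character. A \emph{wildcard index} for a string $t$ is a data structure that receives a pattern
\[
p=p_0\ast p_1\ast\cdots\ast p_j
\]
and lists the positions of $t$ at which $p$ occurs. The \emph{subpatterns} $p_0,\ldots,p_j$ are ordinary, possibly empty, strings. We write $m$ for their total length, $n$ for the length of $t$, $\sigma$ for the alphabet size and $\occ$ for the number of occurrences. Following Bille et al.~\cite{BGVV}, we call the index \emph{$k$-bounded} if it requires $j\le k$, and \emph{unbounded} if $j$ is unrestricted.

The natural search reads $p$ from left to right and tries every character at each wildcard. It has $O(\sigma^j)$ branches, and each branch must append a subpattern to the string it has matched so far. The difficulty is to perform this step in $O(\log\log n)$ time, however long the subpattern is, while using linear space. This paper gives an elementary way to do so.

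\subsection{Previous Work}
Two lines of work address this step. Table~\ref{tab} lists the solutions most relevant to ours.

The first line works in the suffix tree. Cole et al.~\cite{CGL} introduced \emph{unrooted LCP queries}, which continue a search from an arbitrary location in a trie, and answered them in $O(\log\log n)$ time and $O(n\log n)$ space. Bille et al.~\cite{BGVV} reached linear space by cutting the suffix tree into a top tree and small bottom trees with the ART decomposition~\cite{AHR}. They use the structure of Cole et al.\ on the top tree and a second structure, based on heavy paths, on the bottom trees. Another linear space version of these queries is due to Chan et al.~\cite{CLSTW}; see~\cite{KR} for a statement. Later work reduced the time or the space for constant alphabets~\cite{LNV} and removed the $\log\log n$ factor using $O(n\log^\varepsilon n)$ space~\cite{DRC}. For $k$-bounded indexes, Kociumaka and Radoszewski~\cite{KR} saved a factor $\log n$ in the space of Cole et al.

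The second line works in the suffix array. Given the intervals of two strings, the interval of their concatenation can be found by binary search in $O(\log n)$ time~\cite{HHLS}; see also~\cite{GKKMST}. Fischer et al.~\cite{FKK}, adapting a method of Lam et al.~\cite{LSW}, reduced this to $O(\log\log n)$ time in linear space. This is the work closest to ours, and it gives the simplest earlier route to the linear space index that we know of. It decomposes the suffix tree into heavy paths and stores three families of sampled dictionaries. A query uses nearest common ancestors, longest common prefixes and two of the families to find the vertex where the search leaves a heavy path. It then moves to a light child and searches a sample of suffix ranks stored there.

\begin{table}[t]\centering\small
\begin{tabular}{|l|l|l|p{6.4cm}|}
\hline
\textbf{Solution} & \textbf{Time} & \textbf{Space} & \textbf{Further tools}\\
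\hline
Huynh et al.~\cite{HHLS} & $O(\log n)$ & $O(n)$ & None\\
Cole et al.~\cite{CGL} & $O(\log\log n)$ & $O(n\log n)$ & Heavy paths, ancestor queries, locating all suffixes of the subpatterns\\
Bille et al.~\cite{BGVV} & $O(\log\log n)$ & $O(n)$ & Those of~\cite{CGL}, ART decomposition, a second LCP structure\\
Fischer et al.~\cite{FKK} & $O(\log\log n)$ & $O(n)$ & Heavy paths, ancestor and common prefix queries, three families of samples\\
\textbf{This paper} & $O(\log\log n)$ & $O(n)$ & One sample per dyadic block\\
\hline
\end{tabular}
\caption{The cost of appending one subpattern. The last column lists what is needed beyond suffix trees, suffix arrays, hashing and predecessor search.}\label{tab}
\end{table}

\subsection{Our Results}
Our main result is a new proof of the following theorem.

\begin{theorem}[Bille et al.~\cite{BGVV}]\label{thm:main}
Every string of length $n$ over an alphabet of size $\sigma$ has an unbounded wildcard index of size $O(n)$ with query time $O(m+\sigma^j\log\log n+\occ)$.
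\end{theorem}

The idea is to prepare for searches in dyadic blocks of the suffix array, chosen without regard to the suffix tree. A binary search over $O(\log n)$ block boundaries traps the string we seek between the first and the last suffix of one block. The string must then begin with the common prefix of that block, so we may delete this prefix without reading it. What remains is a suffix of $t$, whose rank we look up. Since the deleted prefix depends only on the block, a single precomputed sample serves every query that arrives there.

The starting binary search is that of~\cite{HHLS}. Searching sampled ranks with a predecessor structure and finishing by binary search is taken from~\cite{LSW,FKK}. Replacing the unmatched part of a string by its position among the suffixes is already used in~\cite{CGL}, and storing common prefix lengths for a fixed family of search intervals goes back to Manber and Myers~\cite{MM}. Our contribution is the trapping argument, which makes the heavy paths and all navigation along them unnecessary. Sections~\ref{sec:ext} and~\ref{sec:main} contain the whole proof.

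For completeness, we also derive the two bounded indexes of~\cite{BGVV}. The constructions there are due to~\cite{CGL,BGVV}, and we only rebuild them on the new data structure.

\begin{theorem}\label{thm:trade}
For every integer $2\le\beta\le n$, there is a $k$-bounded wildcard index of size $O(n\log_\beta^k n)$ with query time $O(m+\beta^j\log\log n+\occ)$.
\end{theorem}

The size stated in~\cite{BGVV} is $O(n\log n\log_\beta^{k-1}n)$, which is a factor $\log\beta$ larger.

\begin{theorem}[Bille et al.~\cite{BGVV}]\label{thm:fast}
There is a $k$-bounded wildcard index of size $O(\sigma^{k^2}n\log^k\log n)$ with query time $O(m+j+\occ)$.
\end{theorem}

\section{Preliminaries}
We use a word RAM in which a character, a position or an address fits in a word. Space is counted in words and query times are worst case. As in~\cite{BGVV}, construction time is not considered. Logarithms are binary unless a base is shown. We assume $n\ge4$, $\sigma\ge2$ and that $p$ is not empty.

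\subsection{Suffixes and Intervals}
For $1\le x\le n+1$, let $S_x$ be the suffix of $t$ starting at position $x$, so that $S_{n+1}$ is empty. Strings are ordered lexicographically, with a proper prefix preceding its extensions. We use two properties of this order.
\begin{itemize}
\item[(a)] $ZU<ZV$ if and only if $U<V$.
\item[(b)] If $U\le V\le W$ and both $U$ and $W$ begin with $Z$, then so does $V$.
\end{itemize}
A \emph{suffix list} is an array $A[1,N]$ of positions with $S_{A[1]}<\cdots<S_{A[N]}$. The \emph{suffix array} $\SA$ is the list of all $n+1$ positions. Its inverse $R$ gives the \emph{rank} of each suffix, so $S_x<S_y$ if and only if $R[x]<R[y]$.

By (b), the indices $i$ for which $S_{A[i]}$ begins with a given string $X$ form an interval. We denote it by $I_A(X)$ and write $I(X)$ for $I_{\SA}(X)$. Theorem~\ref{thm:main} needs only the case $A=\SA$.

\subsection{Standard Tools}
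Perfect hashing~\cite{FKS} stores a static dictionary in linear space with constant lookup time. The next two lemmas are the only other results we rely on. For the first, store in each vertex of the suffix tree its interval and a hash table of its children. The second is the static $y$-fast trie.

\begin{lemma}[Weiner~\cite{Weiner}, with~\cite{FKS}]\label{lem:st}
Using $O(n)$ space, we can compute $I(Y)$ for any string $Y$ in time $O(|Y|+1)$.
\end{lemma}

\begin{lemma}[Willard~\cite{Willard}, with~\cite{FKS}]\label{lem:pred}
A set of $M\ge1$ keys from $[1,n+1]$, each with one word of attached data, can be stored in $O(M)$ space so that the largest key below a given integer, and its data, are found in time $O(\log\log n)$.
\end{lemma}

\section{The Extension Data Structure}\label{sec:ext}
An \emph{extension query} on a suffix list $A$ is given $I_A(X)$, $|X|$ and $I(Y)$, and returns $I_A(XY)$. The strings $X$ and $Y$ are not part of the input. This section proves the following lemma.

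\begin{lemma}\label{lem:ext}
Extension queries on a suffix list of length $N$ can be answered in time $O(\log\log n)$, using $O(N)$ space besides $\SA$ and $R$.
\end{lemma}

\subsection{Blocks and Samples}
Let $\Delta=\lceil\log n\rceil$. A \emph{block} of order $e\ge0$ is an interval $[u,v]\subseteq[1,N]$ whose endpoints are consecutive multiples of $2^e$. Its \emph{samples} are the indices $u,u+\Delta,u+2\Delta,\ldots$ that are at most $v$. For each block we store
\begin{itemize}
\item the length $\ell$ of the longest common prefix of $S_{A[u]}$ and $S_{A[v]}$, and
\item the structure of Lemma~\ref{lem:pred} containing, for each sample $i$, the key $R[A[i]+\ell]$ with data $i$.
\end{itemize}
By (b), all suffixes in the block share their first $\ell$ characters. Hence the keys are well defined, and by (a) they increase with $i$. One array per order gives constant time access to the blocks.

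There are at most $N/2^e$ blocks of order $e$, each with at most $1+2^e/\Delta$ samples. Since $N\le n+1$, the total space is proportional to at most
\[
\sum_{e=0}^{\lfloor\log N\rfloor}\Bigl(\frac{N}{2^e}+\frac{N}{\Delta}\Bigr)=O(N)\;.
\]

\subsection{Answering a Query}
If either input interval is empty, so is the answer. Otherwise, let $I_A(X)=[a,b]$, $d=|X|$ and $I(Y)=[r_1,r_2]$. For $i\in[a,b]$ we have $S_{A[i]}=XS_{A[i]+d}$. Thus $R[A[i]+d]$ increases with $i$, and $i$ belongs to $I_A(XY)$ exactly when $r_1\le R[A[i]+d]\le r_2$.

Given a threshold $r$, call $i\in[a,b]$ \emph{low} if $R[A[i]+d]<r$ and \emph{high} otherwise. This can be tested in constant time, and the low indices precede the high ones. It suffices to find the boundary between them, once for $r=r_1$ and once for $r=r_2+1$. We may assume that $a$ is low and $b$ is high, since otherwise all indices are of the same kind. The search has three steps.

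\paragraph{Step 1: Find a block.}
Let $a_e$ be $a$ rounded up, and $b_e$ be $b$ rounded down, to a multiple of $2^e$. Find the largest $E$ with $a_E\le b$ by binary search on $0\le E\le\log N$. Then $[a,b]$ contains exactly one multiple of $2^E$, because one of any two consecutive such multiples is divisible by $2^{E+1}$. Therefore
\[
a=a_0\le a_1\le\cdots\le a_E=b_E\le\cdots\le b_1\le b_0=b\;.
\]
The terms $a_e$ and $a_{e+1}$ are multiples of $2^e$ that differ by $0$ or $2^e$, and the same holds for $b_{e+1}$ and $b_e$. So any two distinct neighbors in this sequence are the endpoints of a block. The sequence has $O(\log n)$ terms, each computable in constant time. A binary search on it yields a block $[u,v]\subseteq[a,b]$ with $u$ low and $v$ high.

\paragraph{Step 2: Search its samples.}
Since $b$ is high, $r\le n+1$. Let $y=\SA[r]$, and consider the string $Q=XS_y$. By (a), an index $i\in[a,b]$ is low exactly when $S_{A[i]}<Q$. In particular,
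\[
S_{A[u]}<Q\le S_{A[v]}\;.
\]
Let $\ell$ be the length stored with the block. Both outer strings begin with $X$, so $\ell\ge d$. By (b), $Q$ begins with the same $\ell$ characters as every suffix in the block. Deleting these characters from $Q=XS_y$ leaves the suffix $S_{y+\ell-d}$. Applying (a) once more, we obtain for all $i\in[u,v]$ that
\[
i\text{ is low}\quad\Longleftrightarrow\quad R[A[i]+\ell]<R[y+\ell-d]\;.
\]
For a sample $i$, the quantity $R[A[i]+\ell]$ is its stored key. Hence one predecessor query for $R[y+\ell-d]$ returns the last low sample $s$ of the block. It exists because $u$ is a low sample.

\paragraph{Step 3: Finish between two samples.}
The index $s$ is low. The index $\min(s+\Delta,v)$ is high, as it is either a later sample or $v$. A binary search between them finds the boundary.

\medskip\noindent
We have made one predecessor query and three binary searches over $O(\log n)$ candidates each. This takes $O(\log\log n)$ time and proves Lemma~\ref{lem:ext}.

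\section{An Unbounded Index in Linear Space}\label{sec:main}
The index consists of $\SA$, $R$, the structure of Lemma~\ref{lem:st}, the structure of Lemma~\ref{lem:ext} for $\SA$, and a list of the intervals $I(c)$ of the characters $c$ that occur in $t$. Its size is $O(n)$.

Given $p$, we first compute $I(p_0),\ldots,I(p_j)$ in time $O(m+j)$. Let $W_h$ be the set of distinct substrings of $t$ that match $p_0\ast\cdots\ast p_h$. These strings have a common, known length, and $|W_h|\le\sigma^h$. We compute their intervals for $h=0,1,\ldots,j$ in turn. For $h=0$ the only candidate is $I(p_0)$. For $h\ge1$, each string in $W_h$ can be written uniquely as $Xcp_h$ with $X\in W_{h-1}$ and $c$ a character of $t$. For every such pair $X,c$, two extension queries give $I(Xc)$ and then $I(Xcp_h)$, and we keep the non-empty results.

The number of extension queries is at most $2\sum_{h=1}^{j}\sigma^h\le4\sigma^j$. The strings in $W_j$ are distinct and equally long, so their intervals are disjoint. Listing the entries of $\SA$ in these intervals therefore reports every occurrence of $p$ exactly once. Since $j\le\sigma^j$, the total time is $O(m+\sigma^j\log\log n+\occ)$. This proves Theorem~\ref{thm:main}.

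\section{A Trade-Off for $k$-Bounded Indexes}
To prove Theorem~\ref{thm:trade}, we express the wildcard trees of~\cite{CGL,BGVV} as suffix lists.

\subsection{The Lists}
Call a string $X$ a \emph{fork} of a suffix list $A$ if $I_A(Xc)$ is non-empty for at least two characters $c$. Among these characters, the $\beta-1$ with the largest intervals are \emph{heavy} (all of them, if there are fewer), and the others are \emph{light}. Let $A_X$ be the suffix list of all positions $A[i]+|X|+1$ with $i\in I_A(Xc)$ for a light $c$.

Level $0$ of the index is the list $\SA$. For $h<k$, level $h+1$ consists of the non-empty lists $A_X$, where $A$ is on level $h$ and $X$ is a fork of $A$. Besides the index of Theorem~\ref{thm:main}, we store every list with the structure of Lemma~\ref{lem:ext}. Each list $A$ on a level $h<k$ also has a hash table of its forks. The key of $X$ is $|X|$ together with the left end of $I_A(X)$, and its entry holds the heavy intervals and a pointer to $A_X$. Forks and their characters correspond to distinct vertices and edges in the compressed trie of the suffixes in $A$. Thus the space for $A$ is linear in its length.

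If $c$ is light at $X$, then $I_A(Xc)$ holds at most a $1/\beta$ fraction of the non-empty suffixes in $I_A(X)$. The intervals of the prefixes of one suffix are nested, so a suffix continues with a light character at no more than $\log_\beta n$ forks. Consequently, level $h$ has at most $(n+1)\log_\beta^h n$ entries. If $\beta\le\sqrt n$, then $\log_\beta n\ge2$, and these bounds sum to $O(n\log_\beta^k n)$.

If $\beta>\sqrt n$, we build no level beyond the third, which takes $O(n)$ space, and answer patterns with $j\ge4$ as in Section~\ref{sec:main}. There $|W_h|\le n+1$ and $t$ has at most $n$ distinct characters, so the number of extension queries is $O(jn^2)=O(j\beta^4)=O(\beta^j)$.

\subsection{The Search}
A \emph{state} is a triple $(A,I_A(X),|X|)$, and it represents the positions $A[i]+|X|$ for $i\in I_A(X)$. After reading a prefix $p'$ of $p$, our states represent, once each, the positions immediately following the occurrences of $p'$. We start with $(\SA,[1,n+1],0)$ and discard states with empty intervals.

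To read a subpattern, we apply one extension query to each state. To read a wildcard, we must drop the position $n+1$ and advance every other position by one. If $X$ is a fork of $A$, we do so by replacing the state with those of $Xc$ in $A$ for the heavy characters $c$, and that of the empty string in $A_X$. If $X$ is not a fork, all suffixes in $I_A(X)$ continue with the same character, except that the first may equal $X$. We remove that one if present and increase the length by one.

A wildcard descends at most one level, so the required tables exist. It also multiplies the number of states by at most $\beta$, so we make $O(\beta^j)$ extension queries in total. Subtracting $m+j$ from the positions represented at the end gives the occurrences. This proves Theorem~\ref{thm:trade}.

\section{A $k$-Bounded Index with Optimal Query Time}
As in~\cite{BGVV}, we treat long and short patterns separately. Let $G=\lfloor\sigma^k\log\log n\rfloor$. If $m+j>G$, the index of Theorem~\ref{thm:main} already answers in time $O(m+j+\occ)$.

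For shorter patterns, consider each of the at most $G^k+1$ sets $D\subseteq[1,G]$ with $|D|\le k$. In every suffix of $t$, overwrite the characters at the offsets in $D$ with $\ast$, and then append an end marker. Store the resulting strings in a compressed trie with hashed children. Its edge labels are pointers into $t$, so it takes $O(n)$ space. One further trie, over the sets $D$ written in increasing order, leads from $D$ to its trie in time $O(|D|+1)$.

Given $p$, let $D$ be the set of its wildcard offsets. Then $p$ occurs at $x$ exactly when $p$, read literally, is a prefix of the overwritten $S_x$. We follow $p$ down the trie of $D$, knowing from $p$ which offsets are overwritten, and report the leaves below. The time is $O(m+j+\occ)$ and the space is $O(nG^k)=O(\sigma^{k^2}n\log^k\log n)$. This proves Theorem~\ref{thm:fast}.

\section{Conclusion}
The linear space wildcard index of Bille et al.\ needs no decomposition of the suffix tree. The tree serves only to look up each subpattern once, and the rest of the search takes place in dyadic blocks of the suffix array. The $\log\log n$ factor now comes from plain binary and predecessor searches. We do not know whether it can be removed in linear space for all alphabet sizes.

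\end{document}
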